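\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{Div}

\title[Vlasov--Fokker--Planck equations beyond the Manev singularity]{Global solutions of Vlasov--Fokker--Planck equations with Riesz interactions beyond the Manev singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We construct global solutions with large data for the Vlasov--Fokker--Planck equation with force $-\kappa\nabla(-\Delta)^{-\alpha}\rho$ and $\alpha<\frac12$. In this range the force is less regular than the density, and even the existence of weak solutions has been open. In one dimension we reach the scaling-critical exponent. For $\alpha>\frac16$ and either sign of $\kappa$, every bounded integrable datum generates a global solution that is smooth for positive times, and the density is smoothed at almost the rate of the linear equation. For attractive forces this smoothing estimate fails when $\alpha<\frac16$. In two dimensions we prove global well-posedness for smooth data when $\alpha>\frac{11}{24}$. In every dimension $d\ge2$ we construct global weak entropy solutions of the repulsive equation when $\alpha>\frac{d+2}{2(d+4)}$. The one-dimensional proof rests on a cancellation in the force exchanged during an encounter of two particles, and on an induction that descends from infinite frequency.
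\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rigorous passage from a kinetic to a macroscopic model starts from a global solution of the kinetic equation. For Coulomb forces with Fokker--Planck collisions such solutions have long been available \cite{Bou93,CS95,Deg86}. For more singular forces, the study of limits has moved ahead of the existence theory. Choi and Jung \cite{CJ25} obtained quantitative diffusive, high-field and strong magnetic field limits for weak entropy solutions with Riesz interactions of every order. They pointed out that, beyond the Manev singularity, it is an open problem whether global weak solutions exist for large data.

This paper addresses that problem. We consider
\begin{equation}\label{main}
\pa_t f+\xi\cdot\nabla_x f+(E+\Omega\xi)\cdot\nabla_\xi f=\nabla_\xi\cdot(\nabla_\xi f+\xi f),\qquad E=-\kappa\nabla_x(-\Delta_x)^{-\alpha}\rho,
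\end{equation}
for $t>0$ and $(x,\xi)\in\R^d\times\R^d$, where $\rho=\rho_f=\int f\,d\xi$. The interaction is repulsive if $\kappa>0$ and attractive if $\kappa<0$. The constant antisymmetric matrix $\Omega$ represents a magnetic field and vanishes if $d=1$. For a fixed value of the small parameter, each of the three scaled equations in \cite{CJ25} reduces to \eqref{main} with $\kappa>0$ by a dilation of $t$ and $x$.

The Coulomb and Manev interactions correspond to $\alpha=1$ and $\alpha=\frac12$. Throughout the paper,
\[
0<\alpha<\tfrac12,\qquad \sigma:=1-2\alpha\in(0,1).
\]
The force then has $\sigma$ derivatives fewer than the density, and its kernel is not locally integrable. No $L^p$ bound on $\rho$ gives a meaning to the product $Ef$.

We obtain three groups of results, none of which requires small data.
\begin{itemize}
\item {\bf One dimension.} For $\alpha>\frac16$, bounded integrable data generate global solutions that are smooth for $t>0$. The exponent $\frac16$ is critical for the scaling. For attractive forces, our smoothing estimate is false below it.
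\item {\bf Two dimensions.} For $\alpha>\frac{11}{24}$, smooth data generate unique global smooth solutions, with or without a magnetic field.
\item {\bf Arbitrary dimension.} For $d\geq 2$ and $\alpha>\frac{d+2}{2(d+4)}$, the repulsive equation has global weak entropy solutions, and their force is an integrable function.
\end{itemize}

\subsection{Functional frameworks}
We write $\hat\rho(k)=\int e^{-ik\cdot x}\rho\,dx$ and $\|\cdot\|_p=\|\cdot\|_{L^p}$. The kinetic energy, free energy, interaction energy and dissipation are
\begin{gather*}
\mathscr K[f]=\iint\frac{|\xi|^2}2f\,dxd\xi,\qquad \mathscr F[f]=\mathscr K[f]+\iint f\log f\,dxd\xi,\\
\mathscr P[\rho]=\frac1{2(2\pi)^d}\int|k|^{-2\alpha}|\hat\rho|^2\,dk,\qquad \mathscr D[f]=\iint\frac{|\nabla_\xi f+\xi f|^2}f\,dxd\xi .
\end{gather*}

\begin{definition}\label{def}
A nonnegative $f\in L^\infty_{\rm loc}([0,\infty);L^1\cap L^\infty(\R^{2d}))$ is a global solution with datum $f_0$ if $E\in L^1_{\rm loc}([0,\infty)\times\R^d)$ and \eqref{main}, with $f(0)=f_0$, holds in the sense of distributions. For $\kappa>0$, it is a weak entropy solution if in addition $(|\xi|^2+|\log f|)f\in L^\infty_{\rm loc}([0,\infty);L^1)$ and, for almost every $t>0$,
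\begin{equation}\label{ent}
\mathscr F[f(t)]+\kappa\mathscr P[\rho(t)]+\int_0^t\mathscr D[f]\,ds\le\mathscr F[f_0]+\kappa\mathscr P[\rho_{f_0}].
\end{equation}
\end{definition}
A weak entropy solution in this sense is also one in the sense of \cite[Definition 1.1]{CJ25}.

\subsection{Main results}

\subsubsection{One dimension}
The only pointwise bound available for \eqref{main} is the maximum principle for $f$. If $d=1$, the function $f(\lambda^2t,\lambda^3x,\lambda\xi)$ has the same supremum as $f$. It solves the same equation with the friction multiplied by $\lambda^2$ and $\kappa$ multiplied by $\lambda^{6\alpha-1}$. The maximum principle is therefore subcritical exactly when $\alpha>\frac16$. Our main theorem covers all of this range.

\begin{theorem}[Global regularity in one dimension]\label{thm1}
Let $d=1$, $\frac16<\alpha<\frac12$, $\kappa\in\R$ and $0\le f_0\in L^1\cap L^\infty(\R^2)$. Then \eqref{main} has a mass-conserving global solution $f\in C([0,\infty);L^1)$ with the following properties.
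\begin{enumerate}[label=(\roman*)]
\item $f\in C((0,\infty);W^{m,1}(\R^2))$ for every $m$. In particular, $f$ is a classical solution for $t>0$.
\item For all $T>0$, $\gamma>\frac32$ and $M>0$,
\begin{equation}\label{smoothing}
|\hat\rho(t,k)|\le C(1+t^\gamma|k|)^{-M},\qquad 0<t\le T,\quad k\in\R.
\end{equation}
The constant depends only on $\alpha,\kappa,T,\gamma,M$ and an upper bound for $\|f_0\|_1+\|f_0\|_\infty$.
\item If $f_0\in W^{m,1}(\R^2)$ with $m\ge4$, then $f\in C([0,\infty);W^{m,1})$, and $f$ is the only solution in $L^\infty_{\rm loc}([0,\infty);W^{4,1})$.
\end{enumerate}
\end{theorem}

No moment of $f_0$ is assumed. For $\kappa=0$ the density obeys $|\hat\rho(t,k)|\le\|f_0\|_1e^{-ct^3k^2}$ on $[0,T]$. Thus \eqref{smoothing} recovers the linear smoothing scale $|k|\sim t^{-3/2}$ with an arbitrarily small loss.

The threshold $\frac16$ cannot be lowered in Theorem \ref{thm1}. Smooth, rapidly decaying solutions in one dimension satisfy
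\begin{equation}\label{en1}
\mathscr K[f(t)]+\kappa\mathscr P[\rho(t)]\le\mathscr K[f_0]+\kappa\mathscr P[\rho_{f_0}]+t\|f_0\|_1 .
\end{equation}
Below $\frac16$, this inequality is incompatible with \eqref{smoothing}.

\begin{theorem}[Failure of smoothing below $\frac16$]\label{thm2}
Let $d=1$, $\kappa<0$, $0<\alpha<\frac16$ and $\frac32<\gamma<\frac1{4\alpha}$. There are $M>0$ and data $0\le f_0^\delta\in C_c^\infty(\R^2)$, $0<\delta<1$, bounded in $L^1\cap L^\infty$, with the following property. If $f^\delta$ are corresponding solutions on $[0,\delta^2]$ that conserve mass and satisfy \eqref{en1} at $t=\delta^2$, then
\[
\sup_k\,(1+\delta^{2\gamma}|k|)^M|\hat\rho_{f^\delta}(\delta^2,k)|\to\infty\qquad\text{as }\delta\to0.
\]
\end{theorem}

\subsubsection{Two dimensions}
In higher dimensions large velocities become the main difficulty. In the plane, which is the setting of the strong magnetic field limit in \cite{CJ25}, we can still control them beyond the Manev exponent.

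\begin{theorem}[Global regularity in two dimensions]\label{thm3}
Let $d=2$, $\frac{11}{24}<\alpha<\frac12$, $\kappa\in\R$, and let $f_0\ge0$ be a Schwartz function. Then \eqref{main} has a global classical solution with $f\in C([0,\infty);W^{m,1}(\R^4))$ for every $m$. It is the only solution in $L^\infty_{\rm loc}([0,\infty);W^{4,1})$.
\end{theorem}

\subsubsection{Arbitrary dimension}
\begin{theorem}[Global weak entropy solutions]\label{thm4}
Let $\kappa>0$ and $\alpha_d<\alpha<\frac12$, where
\[
\alpha_1=\frac16,\qquad \alpha_d=\frac{d+2}{2(d+4)}\quad(d\ge2).
\]
Suppose that $0\le f_0\in L^1\cap L^\infty$, $(|x|+|\xi|^2)f_0\in L^1$ and $\mathscr P[\rho_{f_0}]<\infty$. Then \eqref{main} has a global weak entropy solution. If $d=1$, it has the properties listed in Theorem \ref{thm1}. If $d\ge2$, then $E\in L^1((0,T)\times\R^d)$ for every $T>0$.
\end{theorem}

Here $\alpha_2=\frac13$ and $\alpha_3=\frac5{14}$. In these ranges Theorem \ref{thm4} supplies the solutions whose existence is assumed in the three limit theorems of \cite{CJ25}.

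\begin{remark}
We do not settle the whole range $0<\alpha<\frac12$: global existence remains open for $\alpha\le\alpha_d$. We do not claim that $\frac{11}{24}$, or $\alpha_d$ for $d\ge2$, is optimal. Theorem \ref{thm2} concerns attractive forces only and does not assert blow-up. Uniqueness is proved only for regular data.
\end{remark}

\subsection{Novelty and contributions}

Global weak solutions for the Manev potential were constructed by Choi and Jeong \cite{CJe23}. For more singular interactions, the known results are local in time \cite{Cha23,CJe24} or perturbative, such as the theory near the Maxwellian of Choi, Jeong and Kang \cite{CJK24}. Hao, R\"ockner and Zhang \cite{HRZ} allow distributional kernels, but for forces as singular as ours they need short times or small data. The recent large-data theory of Katriadakis \cite{Kat26} concerns the collisionless equation with forces no more singular than the Coulomb force. To our knowledge, the theorems above are the first global results for general large data with $\alpha<\frac12$.

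\subsubsection{One dimension}
Integrating the force along characteristics goes back to Pfaffelmoser \cite{Pfa92} and Schaeffer \cite{Sch91}, who estimate its absolute value. That is not possible here. We use instead that a particle which passes another at nearly constant relative velocity receives almost no net impulse. The frequency $L$ of the force, which has size $L^{1-2\alpha}$ when $\rho$ is bounded, then changes velocities by only about $L^{-2\alpha}$. This needs no bound on $\rho$. It persists for the time $N^{-2/3}$ that diffusion takes to damp the frequency $N$, essentially for all $L\le N$, precisely when $\alpha>\frac16$. The estimate involves only differences of trajectories, so it is unaffected by large common oscillations of nearby particles.

We then compare the flow with flows driven by truncated forces. These are smoothing, by an elementary case of the integration by parts of Malliavin and Bismut \cite{Bis81}. Comparison with an auxiliary process on a short time interval is familiar from \cite{DR14,FP10}. Here the encounter estimate makes the comparison contractive, and we iterate it to gain an arbitrary power of $N$. An induction from high to low frequencies completes the proof without any bootstrap on a Sobolev norm.

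\subsubsection{Two dimensions}
We alternate two estimates. Integrability of the force gives decay in velocity by Serre's compensated integrability \cite{Ser19}. The idea of applying Serre's inequality to the fast particles alone, in order to improve a tail exponent, is due to Katriadakis \cite{Kat26}. Conversely, decay in velocity gives integrability of the force. For this we use hypoelliptic smoothing, as in \cite{Bou93}, on each velocity shell separately, which recovers the $\sigma$ lost derivatives.

\subsubsection{Arbitrary dimension}
We use an averaging estimate in $L^1$ in the spirit of \cite{Bou02,GSR02,JV04}, based on the representation formula of Lions and Perthame \cite{LP91}. The entropy dissipation provides the regularity in $\xi$. The resulting bound for $E$ is sublinear in $E$ itself, so it closes.

\subsection{Organization of paper}
Section \ref{sec_pre} introduces the regularized equation and its basic estimates. Section \ref{sec_enc} proves the one-dimensional smoothing estimate at a single frequency. The four theorems are proved in Section \ref{sec_glob}. Appendix \ref{app} contains the propagation of regularity and uniqueness.

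\section{Preliminaries}\label{sec_pre}

\subsection{Dyadic decomposition and regularization}
Fix a smooth radial nonincreasing function $\phi$ with $\phi(k)=1$ for $|k|\le1$ and $\phi(k)=0$ for $|k|\ge2$. The letters $L,N,U,n$ denote dyadic numbers $1,2,4,\dots$. Set
\[
\chi_1=\phi,\qquad \chi_L=\phi(\cdot/L)-\phi(2\,\cdot/L)\quad(L\ge2),\qquad P_L=\chi_L(D_x),\qquad \hat K_L=|k|^{-2\alpha}\chi_L .
\]
For $L\ge2$ we have $K_L(x)=L^{d-2\alpha}\Psi(Lx)$ with $\Psi$ a Schwartz function. The kernel $K_1$ is smooth with bounded derivatives, and $\nabla K_1\in L^1$ because $\sigma>0$. For $1\le p\le\infty$,
\begin{equation}\label{bern}
\|\nabla K_1*\rho\|_p\le C\|\rho\|_1,\qquad \|\nabla K_L*\rho\|_p\le CL^\sigma\|P_L\rho\|_p\quad(L\ge2).
\end{equation}

Let $f_0^n\in C_c^\infty$ be a standard mollification, at scale $1/n$, of $\phi(x/n)\phi(\xi/n)f_0$. Neither the $L^p$ norms nor the interaction energy increase under this operation. The \emph{regularized solution} $f^n$ solves \eqref{main} with datum $f_0^n$ and force
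\[
E^n=-\kappa\sum_{L\le n}\nabla K_L*\rho_{f^n}.
\]
This is a McKean--Vlasov equation with a smooth bounded kernel, so it has a unique global solution \cite{Szn91}. The solution is a Schwartz function of $(x,\xi)$, locally uniformly in time. It conserves mass and satisfies $0\le f^n(t)\le e^{dt}\|f_0\|_\infty$. We usually omit the index $n$. \emph{Constants may depend on a fixed final time $T$, but never on $n$.}

We shall use the velocity shells
\[
f_U=\chi_U(\xi)f,\qquad \rho_U=\int f_U\,d\xi,\qquad \rho=\sum_U\rho_U .
\]

\subsection{Energy inequalities}
Let $\mathscr P^n$ be defined like $\mathscr P$, with the multiplier $|k|^{-2\alpha}\phi(k/n)$. Then $0\le\mathscr P^n\le\mathscr P$. The usual computations (see \cite[Section 2.2]{CJ25}) give
\begin{equation}\label{enid}
\frac d{dt}(\mathscr K+\kappa\mathscr P^n)=d\|f\|_1-2\mathscr K,\qquad \frac d{dt}\iint\langle x\rangle f\,dxd\xi\le\iint|\xi|f\,dxd\xi,
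\end{equation}
as well as \eqref{ent} for $f^n$, with $\mathscr P^n$ in place of $\mathscr P$. The magnetic term does not contribute. The negative part of $f\log f$ is controlled by the moments of $f$. Hence, under the assumptions of Theorem \ref{thm4},
\begin{equation}\label{apriori}
\sup_{t\le T}\iint(1+|x|+|\xi|^2+|\log f|)f\,dxd\xi+\int_0^T\!\!\iint\frac{|\nabla_\xi f|^2}f\,dxd\xi dt\le C.
\end{equation}

\subsection{The linear semigroup}
Let $S(t)$ be the solution operator of \eqref{main} with $E=0$. It is the push-forward by the linear flow of $\dot x=\xi$, $\dot\xi=\Omega\xi-\xi$, followed by convolution with a Gaussian. For $t\le T$, the covariance of this Gaussian is comparable to ${\rm diag}(t^3\mathbb I_d,t\,\mathbb I_d)$. The push-forward preserves the norm $\|\psi\|_{L^1_\xi L^p_x}=\int\|\psi(\cdot,\xi)\|_p\,d\xi$. It commutes with $\nabla_x$ and turns $\nabla_\xi$ into $O(1)\nabla_\xi+O(t)\nabla_x$. Consequently, for $0<t\le T$, $1\le p\le\infty$ and $i,j\ge0$,
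\begin{align}
\|S(t)\nabla_x^i\nabla_\xi^j\psi\|_{L^1_\xi L^p_x}&\le Ct^{-(3i+j)/2}\|\psi\|_{L^1_\xi L^p_x},\label{semi}\\
\|P_LS(t)\nabla_\xi^j\psi\|_{L^1_\xi L^p_x}&\le Ct^{-j/2}\min\{1,(Lt^{3/2})^{-1}\}\|P_L\psi\|_{L^1_\xi L^p_x}.\label{semiL}
\end{align}
Moreover, $\pa^\beta S(t)$ is a combination, with bounded coefficients, of the operators $S(t)\pa^{\beta'}$ with $|\beta'|=|\beta|$. Regularized solutions satisfy
\begin{equation}\label{duh}
f(t)=S(t-t_0)f(t_0)-\int_{t_0}^tS(t-s)\nabla_\xi\cdot(Ef)(s)\,ds .
\end{equation}

\section{Quantitative smoothing via encounter estimates}\label{sec_enc}

In this section $d=1$ and $\frac16<\alpha<\frac12$. We let $f$ be a regularized solution and fix $C_0\ge\|f_0\|_1+\|f_0\|_\infty$.

We first remove the friction by setting $g(1-e^{-t},x,w)=e^{-t}f(t,x,e^{-t}w)$. This does not change the density. For the rest of the section, $t$ denotes the new time, which ranges over $[0,T_1]$ with $T_1=1-e^{-T}<1$. Then $0\le g\le C_0$, $\|g(t)\|_1\le C_0$, and
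\[
\pa_tg+w\pa_xg+F\pa_wg=\frac{b(t)}2\pa_w^2g,\qquad F=\sum_LF_L,\qquad b(t)=\frac2{(1-t)^3}.
\]
Here $F_L=-a(t)K_L'*\rho$ for $L\le n$, with $a(t)=\kappa(1-t)^{-2}$, and $F_L=0$ for $L>n$.

Given a continuous path $B$, the \emph{trajectory of $F$ with noise $B$} issued from $z=(x,w)$ at time $s$ is the solution of
\[
Y_s=x,\qquad \dot Y_t=w+\int_s^tF(r,Y_r)\,dr+B_t-B_s .
\]
For each fixed $B$, the map $z\mapsto(Y_t,\dot Y_t)$ preserves Lebesgue measure. The same is true for any other smooth bounded field. Let $\bP$ be the law of the continuous centered Gaussian process with independent increments and variance $\int_0^tb$. Then $\rho(t)$ is the image of $g(s,z)\,dz\otimes\bP$ under $Y_t$.

Set $\nu=2\alpha-\frac13>0$ and fix $0<\e\le\nu/20$. To a large frequency $N$ we attach the time and velocity scales
\[
\tau=N^{-2/3+\e},\qquad V=N^{-1/3+\e}.
\]

\begin{proposition}\label{prop_key}
For every $M>0$ there is $N_0=N_0(\alpha,\kappa,T,\e,M,C_0)$ with the following property. Let $N\ge N_0$ and $I_*=[t_*-\tau,t_*]\subset[0,T_1]$, and suppose that
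\[
\Theta:=\sup_{t\in I_*}\sum_{L>N^{1+\e}}\|F_L(t)\|_{W^{1,\infty}}\le N^{-1}.
\]
Then $|\hat\rho(t_*,k)|\le N^{-M}+N\Theta$ for $N\le|k|\le2N$.
\end{proposition}

The rest of the section proves this proposition. We assume throughout that $N$ is large and $\Theta\le N^{-1}$, and we put $t_0=t_*-\tau$. A quantity is \emph{negligible} if it is $O(N^{-m})$ for every $m$, uniformly in $n$ and $t_*$. We write $\osc$ for the supremum minus the infimum. Since $V^2/\tau=N^\e$, the reflection principle shows that
\begin{equation}\label{good}
\mathcal G=\{\osc_{I_*}B\le V/4\}
\end{equation}
has a complement of negligible probability.

\subsection{Admissible curves}
A curve $X\in C^1(I)$ on a compact interval $I\subset I_*$ is \emph{admissible} if it is a trajectory of $F$ with a noise of oscillation at most $2V$. Restrictions of admissible curves are admissible. For a function $h(t,x)$ we define
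\[
[h]_I=\sup\Big|\int_{I'}h(t,X_t)\,dt\Big|,
\]
where the supremum is over all compact intervals $I'\subset I$ and all admissible curves on $I'$. For functions of time we use the submultiplicative norm $\|\psi\|_*=\sup|\psi|+\tau\sup|\dot\psi|$.

\begin{lemma}\label{lem_ode}
Let $|I|\le\tau$, and let $c\in C(I)$ satisfy $|\int_{I'}c|\le\omega$ for all intervals $I'\subset I$.
\begin{enumerate}[label=(\roman*)]
\item For $\psi\in C^1(I)$ and $I'\subset I$, we have $|\int_{I'}c\psi|\le\omega\|\psi\|_*$.
\item Suppose that $\omega\tau\le\frac12$ and that $\eta\in C^1(I)$ satisfies $\dot\eta_t=\int^tc\eta+R_t$. Then for $s,t\in I$,
\[
|\dot\eta_t-\dot\eta_s|\le2\osc R+2\omega\big(|\eta_s|+|t-s||\dot\eta_s|\big).
\]
In particular, $\|\eta\|_*\le4\tau\osc R$ if $\eta$ and $\dot\eta$ vanish at some common point.
\end{enumerate}
\end{lemma}
\begin{proof}
Integration by parts gives $\int_s^tc\psi=\psi_s\int_s^tc+\int_s^t\dot\psi_r\big(\int_r^tc\big)dr$, which proves (i). For (ii), let $m$ be the maximum of $|\dot\eta_r-\dot\eta_s|$ for $r$ between $s$ and $t$. The same identity gives $m\le\osc R+\omega|\eta_s|+\omega|t-s|(|\dot\eta_s|+m)$. We absorb the last term.
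\end{proof}

\begin{lemma}\label{lem_rel}
Suppose that $\tau[\pa_xF]_I\le\frac1{100}$. Let $X,Y$ be admissible on $I$, and put $y=X-Y$, $u=\dot y$. Then
\[
|u_t-u_s|\le8V+\frac{|y_s|+|t-s||u_s|}{50\tau},\qquad s,t\in I.
\]
\end{lemma}
\begin{proof}
Interpolate linearly between the noises of $Y$ and $X$, and between their positions and velocities at time $s$. The resulting trajectories $X^\theta$, $0\le\theta\le1$, are admissible. Lemma \ref{lem_ode}(ii) applies to $\eta=\pa_\theta X^\theta$ with $c=\pa_xF(t,X_t^\theta)$, $\osc R\le4V$, $\eta_s=y_s$ and $\dot\eta_s=u_s$. It remains to integrate in $\theta$.
\end{proof}

\subsection{The encounter estimate}
An \emph{admissible family} on $I$ is a measurable family $(Y^z)$ of admissible curves, indexed by a measure space $(\mathcal Z,\mu)$, with two properties. First, $\mu(\mathcal Z)\le C_0$. Second, for each $t\in I$, the image of $\mu$ under $z\mapsto(Y^z_t,\dot Y^z_t)$ has a density bounded by $C_0$.

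\begin{lemma}\label{lem_enc}
Suppose that $\tau[\pa_xF]_I\le\frac1{100}$. Let $X$ be an admissible curve and $(Y^z)$ an admissible family on $I$. Let $(\psi^z)$ be a measurable family with $\|\psi^z\|_*\le1$. Then for $q\ge1$ and $L\le N^{1+\e}$,
\[
\int_{\mathcal Z}\Big|\int_I\psi^z_t\,K_L^{(q)}(X_t-Y_t^z)\,dt\Big|\,d\mu(z)\le C_qN^{5\e}L^{q-1-2\alpha}.
\]
\end{lemma}
\begin{proof}
The case $L=1$ is trivial. For $L\ge2$, set
\[
\ell=N^\e/L\ge N^{-1},\qquad \delta=V+\ell/\tau,\qquad G(y)=K_L^{(q-1)}(y)\,\phi(2y/\ell).
\]
Then $G$ is supported in $[-\ell,\ell]$, and $\|G\|_\infty+L^{-1}\|G'\|_\infty\le C_qL^{q-2\alpha}$. Since $\Psi$ is a Schwartz function, $\|K_L^{(q)}-G'\|_\infty$ is negligible. It therefore suffices to prove the estimate with $G'$ in place of $K^{(q)}_L$.

Fix $z$, and write $\psi=\psi^z$, $y=X-Y^z$, $u=\dot y$ and
\[
\mathfrak m_t=\frac{\mathbf 1_{\{|y_t|\le\ell\}}}{\delta+|u_t|}.
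\]
We claim that
\begin{equation}\label{cross}
\Big|\int_I\psi\,G'(y)\,dt\Big|\le C\|G\|_\infty\sum_{t\in\pa I}\mathfrak m_t+C\Big(\frac{\|G\|_\infty}\tau+\delta\|G'\|_\infty\Big)\int_I\mathfrak m_t\,dt .
\end{equation}
If $|u_t|\le20\delta$ whenever $|y_t|\le\ell$, then $|G'(y_t)|\le21\delta\|G'\|_\infty\mathfrak m_t$ and the claim follows.

Otherwise there is $r\in I$ with $|y_r|\le\ell$ and $|u_r|>20\delta$. By Lemma \ref{lem_rel},
\[
|u_t-u_r|\le8\delta+\frac{|t-r||u_r|}{50\tau}\le\frac{|u_r|}2\qquad\text{for all }t\in I.
\]
Thus $y$ is monotone with speed at least $|u_r|/2$, and $\delta+|u_t|\le2|u_r|$. If $|y_t|\le\ell$, it follows that $|t-r||u_r|\le4\ell$, and the last display improves to $|u_t-u_r|\le9\delta$. Now write
\[
G'(y_t)=\frac1{u_r}\frac d{dt}G(y_t)+\frac{u_r-u_t}{u_r}\,G'(y_t),
\]
and integrate the first term by parts against $\psi$. This proves \eqref{cross}.

Next we average over $z$. We use the density bound where $|u_t|\le N$ and the mass bound elsewhere:
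\[
\int\mathfrak m_t\,d\mu\le2\ell C_0\int_{-N}^N\frac{du}{\delta+|u|}+\frac{C_0}N\le C\ell\log N .
\]
Since $\tau\delta L=\tau VL+N^\e\le2N^{3\e}$, the integral of \eqref{cross} with respect to $\mu$ is at most
\[
C\ell\log N\,\big(\|G\|_\infty+\tau\delta\|G'\|_\infty\big)\le C_qN^{4\e}(\log N)L^{q-1-2\alpha}.\qedhere
\]
\end{proof}

The hypothesis of the last two lemmas always holds. This is where $\alpha>\frac16$ enters, through
\begin{equation}\label{subcrit}
\tau N^{5\e}\sum_{L\le N^{1+\e}}L^{1-2\alpha}\le CN^{-\nu+7\e}=o(N^{-\nu/2}).
\end{equation}

\begin{lemma}\label{lem_strain}
For $q\ge0$ and $L\le N^{1+\e}$,
\begin{equation}\label{tube}
[\pa_x^qF_L]_{I_*}\le C_qN^{5\e}L^{q-2\alpha}.
\end{equation}
Moreover,
\begin{equation}\label{strain}
\tau\sum_L[\pa_xF_L]_{I_*}\le N^{-\nu/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\omega(t)=[\pa_xF]_{[t_0,t]}$. We have $\omega(t_0)=0$, and $\omega$ is continuous because $\pa_xF$ is bounded for fixed $n$. Suppose that $\tau\omega(t)\le\frac1{100}$. Let $Y$ be the trajectory of $F$ issued from $z$ at time $t_0$. For $L\le n$,
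\[
\pa_x^qF_L(r,x)=-a(r)\,\bE\int K_L^{(q+1)}(x-Y_r)\,g(t_0,z)\,dz .
\]
The contribution of $\mathcal G^c$ is negligible. For each fixed $B$ the flow preserves measure, so the trajectories indexed by $(z,B)$, with the measure $g(t_0,z)\,dz\otimes\bP|_{\mathcal G}$, form an admissible family. Lemma \ref{lem_enc} therefore gives \eqref{tube} on $[t_0,t]$.

The frequencies $L>N^{1+\e}$ contribute at most $\tau^2\Theta$ to the left side of \eqref{strain}. By \eqref{subcrit}, we obtain \eqref{strain} on $[t_0,t]$. In particular $\tau\omega(t)\le\frac1{200}$. By continuity, the assumption $\tau\omega(t)\le\frac1{100}$ holds up to $t=t_*$.
\end{proof}

\subsection{Smoothing for truncated forces}
For a real number $\Lambda\in[N^{1-\e},N]$ and $0\le\theta\le1$, put
\[
F^{\le\Lambda}=\sum_{L\le\Lambda}F_L,\qquad F^{>\Lambda}=F-F^{\le\Lambda},\qquad F^\theta=F^{\le\Lambda}+\theta F^{>\Lambda}.
\]
Lemma \ref{lem_strain} gives
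\begin{equation}\label{trunc}
\tau[\pa_xF^\theta]_{I_*}\le N^{-\nu/2},\qquad \tau[\pa_x^qF^{\le\Lambda}]_{I_*}\le C_q\Lambda^{q-1}\quad(q\ge1),
\end{equation}
and also
\begin{equation}\label{high}
[F^{>\Lambda}]_{I_*}\le CN^{-2\alpha+6\e}+\tau\Theta\le V/2 .
\end{equation}

\emph{Every trajectory $Y$ of $F^\theta$ with noise of oscillation at most $V$ is admissible.} Indeed, $Y$ is a trajectory of $F$ with noise $B-(1-\theta)\int F^{>\Lambda}(r,Y_r)\,dr$. On any interval where $Y$ is admissible, this noise has oscillation at most $\frac32V<2V$ by \eqref{high}. Continuity in the length of the interval proves the assertion.

\begin{lemma}\label{lem_phase}
Let $c_0>0$, and let $s,t\in I_*$ satisfy $t-s\ge c_0\tau$. Let $Y$ be the trajectory of $F^{\le\Lambda}$ issued from $z$ at time $s$. For every $m$, and uniformly in $z$ and $k\neq0$,
\[
|\bE\,e^{-ikY_t}|\le C_{m,c_0}\big((\Lambda/|k|)^m+N^{-m}\big).
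\]
\end{lemma}
\begin{proof}
Put $\varsigma_r^2=\int_s^rb$. On $[s,t]$ we decompose
\[
B_r-B_s=B_r^\perp+\zeta h_r,\qquad \zeta=\frac{B_t-B_s}{\varsigma_t},\qquad h_r=\frac{\varsigma_r^2}{\varsigma_t}.
\]
Then $\zeta$ is a standard Gaussian variable independent of $B^\perp$. Also $0\le h\le\varsigma_t\le C\tau^{1/2}$ and $\int_s^th\ge c\tau^{3/2}$. Since $\osc B^\perp\le2\osc B$, we have $\osc B^\perp\le V/2$ outside an event of negligible probability. Fix such a $B^\perp$. For
\[
|\zeta|\le Z:=V/(2\varsigma_t),\qquad Z\ge cN^{\e/2},
\]
the noise has oscillation at most $V$, so $Y$ is admissible.

Let $\eta^{(p)}=\pa_\zeta^pY$, which vanishes at time $s$ together with its time derivative. We have $\dot\eta^{(1)}_r=h_r+\int_s^r\pa_xF^{\le\Lambda}(\cdot,Y)\eta^{(1)}$. Lemma \ref{lem_ode} and \eqref{trunc} give $\|\eta^{(1)}\|_*\le C\tau^{3/2}$, and then $|\dot\eta^{(1)}-h|\le CN^{-\nu/2}\tau^{1/2}$. Hence
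\[
\eta^{(1)}_t\ge c\tau^{3/2}.
\]
For $p\ge2$, $\eta^{(p)}$ solves the same linear equation with $h$ replaced by a finite sum of terms
\[
\int_s^r\pa_x^qF^{\le\Lambda}(\cdot,Y)\,\eta^{(p_1)}\cdots\eta^{(p_q)},\qquad q\ge2,\quad p_i\ge1,\quad p_1+\dots+p_q=p .
\]
By induction, Lemma \ref{lem_ode} and \eqref{trunc} yield
\[
\|\eta^{(p)}\|_*\le C_p\Lambda^{p-1}\tau^{3p/2}=C_p\tau^{3/2}\lambda^{p-1},\qquad \lambda:=\Lambda\tau^{3/2}\ge1 .
\]
Therefore $|\pa_\zeta^p(1/\eta_t^{(1)})|\le C_p\tau^{-3/2}\lambda^p$ for $|\zeta|\le Z$. Up to a negligible error, the expectation in $\zeta$ equals
\[
(2\pi)^{-1/2}\int e^{-ikY_t}\phi(2\zeta/Z)e^{-\zeta^2/2}\,d\zeta .
\]
We integrate by parts $m$ times, using $e^{-ikY_t}=(-ik\eta_t^{(1)})^{-1}\pa_\zeta e^{-ikY_t}$. Each integration gains a factor $\lambda/(|k|\tau^{3/2})=\Lambda/|k|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_key}}
Fix an integer $J$ with $J\nu/2\ge M+2$. For $0\le j\le J+1$, set
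\[
t_j=t_0+\frac{j\tau}{J+1},\qquad \Lambda_j=N^{1-\e+j\e/(J+1)},\qquad A_j=[F^{>\Lambda_j}]_{[t_j,t_*]}.
\]
Thus $t_{J+1}=t_*$ and $\Lambda_{J+1}=N$, and $A_0\le1$ by \eqref{high}. We show that $A_j$ decreases geometrically.

Fix $j\le J$ and define $F^\theta$ with $\Lambda=\Lambda_j$. Let $Y^\theta$ be the trajectory of $F^\theta$ issued from $z$ at time $t_j$. Let $\rho^\theta(t)$ be the image of $g(t_j,z)\,dz\otimes\bP$ under $Y_t^\theta$, so that $\rho^1=\rho$. The ratio $\Lambda_{j+1}/\Lambda_j$ is a positive power of $N$. Hence, by Lemma \ref{lem_phase},
\begin{equation}\label{rho0}
\hat\rho^0(t,k)\ \text{ is negligible, uniformly for }t\in[t_{j+1},t_*]\text{ and }|k|\ge\Lambda_{j+1}/2 .
\end{equation}

For each $\theta$, the curves $Y^\theta$ with the measure $\mu=g(t_j,z)\,dz\otimes\bP|_{\mathcal G}$ form an admissible family. The derivative $\eta^\theta=\pa_\theta Y^\theta$ has zero data at $t_j$ and satisfies
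\[
\dot\eta^\theta_t=\int_{t_j}^t\pa_xF^\theta(r,Y^\theta_r)\,\eta_r^\theta\,dr+\int_{t_j}^tF^{>\Lambda_j}(r,Y_r^\theta)\,dr .
\]
On $\mathcal G$ the last term has oscillation at most $A_j$. Lemma \ref{lem_ode} and \eqref{trunc} give
\begin{equation}\label{disp}
\|\eta^\theta\|_*\le4\tau A_j\qquad\text{on }\mathcal G .
\end{equation}

Let $X$ be admissible on $I\subset[t_{j+1},t_*]$, and let $\Lambda_{j+1}<L\le\min\{n,N^{1+\e}\}$. We write $\rho=\rho^0+(\rho^1-\rho^0)$. The function $K_L'*\rho^0$ is negligible by \eqref{rho0}, and so is the contribution of $\mathcal G^c$. Up to a negligible error, we thus have
\[
\int_IF_L(t,X_t)\,dt=\int_0^1\!\!\int\!\!\int_Ia(t)\,\eta_t^\theta\,K_L''(X_t-Y_t^\theta)\,dt\,d\mu\,d\theta .
\]
By \eqref{disp} and Lemma \ref{lem_enc} with $q=2$, the right side is at most $C\tau A_jN^{5\e}L^{1-2\alpha}$ in absolute value. We sum over $L$, use \eqref{subcrit}, and add the frequencies $L>N^{1+\e}$. For every $m$, this gives
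\[
A_{j+1}\le N^{-\nu/2}A_j+\tau\Theta+C_mN^{-m}.
\]
It follows that $A_J\le2N^{-M-2}+2\tau\Theta$.

Finally, take $j=J$ and $N\le|k|\le2N$. By \eqref{disp}, $|Y^1_{t_*}-Y^0_{t_*}|\le4\tau A_J$ on $\mathcal G$. Together with \eqref{rho0}, this yields
\[
|\hat\rho(t_*,k)|\le CN\tau A_J+CN^{-M-1}\le N^{-M}+N\Theta .
\]
The proposition is proved. \qed

\section{Global solutions: one, two, and higher dimensions}\label{sec_glob}

\subsection{One dimension}

\subsubsection{Proof of Theorem \ref{thm1}}

\noindent{\bf Step 1: induction on the frequency.}
Let $\gamma>\frac32$, and choose $0<\e\le\nu/20$ with $\gamma(\frac23-\e)\ge1$. It suffices to consider $M\ge6/\e$. In the variables of Section \ref{sec_enc}, put $s_N=\sum_{L\ge N}L^{-2/3+\e}$. We claim that there is $N_1$, independent of $n$, such that for all $N\ge N_1$,
\begin{equation}\label{ind}
|\hat\rho(t,k)|\le|k|^{-M}\qquad\text{for }N\le|k|\le2N\text{ and }s_N\le t\le T_1 .
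\end{equation}
We apply Proposition \ref{prop_key} with the exponent $M+1$ and with $t_*=t$. If $N\ge n$, then $\Theta=0$ and \eqref{ind} follows directly. Now let $N<n$, and assume \eqref{ind} for all dyadic numbers larger than $N$. The interval $I_*$ lies in $[s_{2N},T_1]$. If $L>N^{1+\e}$, then $F_L$ involves only frequencies $|k|\ge L/2\ge2N$. Hence $\|F_L\|_{W^{1,\infty}}\le CL^{3-M}$ on $I_*$, and
\[
\Theta\le CN^{(1+\e)(3-M)}\le CN^{-M-2}.
\]
The proposition gives $|\hat\rho(t,k)|\le CN^{-M-1}\le(2N)^{-M}$ if $N_1$ is large. This proves \eqref{ind}.

We have $s_N\le CN^{-1/\gamma}$, and the two time variables are comparable. In the original variables we obtain
\begin{equation}\label{cutoff}
|\hat\rho(t,k)|\le|k|^{-M}\qquad\text{whenever }0<t\le T\text{ and }|k|\ge C_1t^{-\gamma},
\end{equation}
where $C_1=C_1(\alpha,\kappa,T,\gamma,M,C_0)$. Since also $|\hat\rho|\le C_0$, the regularized solutions satisfy \eqref{smoothing} uniformly in $n$.

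\medskip\noindent{\bf Step 2: bounds for the force.}
By \eqref{cutoff}, $E$ is bounded in $L^\infty(t_1,T;W^{m,\infty})$ for all $t_1>0$ and all $m$. By Lemma \ref{lem_app}(i), $f$ is bounded in $L^\infty(t_1,T;W^{m,1})$ for all such $t_1$ and $m$.

Since $\sigma<\frac23$, we can fix $\gamma>\frac32$ with $\gamma\sigma<1$. We split the force at $L=2C_1t^{-\gamma}$. By \eqref{bern} and \eqref{cutoff},
\begin{equation}\label{split}
E=E_1+E_2,\qquad \|E_1(t)\|_1\le Ct^{-\gamma\sigma},\qquad \|E_2(t)\|_\infty\le C .
\end{equation}

\medskip\noindent{\bf Step 3: passage to the limit.}
For $\psi\in C_c^\infty(\R^2)$, \eqref{split} gives $|\frac d{dt}\iint f^n\psi|\le C_\psi(1+t^{-\gamma\sigma})$. Along a subsequence, therefore, $f^n(t)\rightharpoonup f(t)$ weakly-$*$ in $L^\infty$ for every $t\ge0$. The limit is weakly continuous in time, and $f(0)=f_0$.

To prove tightness we test with $\psi_R=\phi(x/R^2)\phi(\xi/R)$. This function satisfies
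\[
-\xi\pa_\xi\psi_R\ge0,\qquad |\xi\pa_x\psi_R|+|\pa_\xi\psi_R|+|\pa_\xi^2\psi_R|\le\frac CR,\qquad \int\sup_x|\pa_\xi\psi_R|\,d\xi\le C .
\]
We use \eqref{split} on $(0,t_1)$ and the boundedness of $E$ on $(t_1,T)$. This gives
\[
\sup_{t\le T}\iint f^n(t)(1-\psi_R)\le\iint f_0^n(1-\psi_R)+Ct_1^{1-\gamma\sigma}+\frac{C_{t_1}}R .
\]
Letting $R\to\infty$ and then $t_1\to0$, we see that the functions $f^n(t)$ are tight, uniformly in $n$ and $t\le T$.

By Step 2, it follows that $f^n(t)\to f(t)$ in $W^{m,1}$ for all $t>0$ and all $m$, and that $f\in C((0,\infty);W^{m,1})$. In particular $E^n(t)\to E(t)$ uniformly for each $t>0$. By \eqref{split} and dominated convergence, $f$ is a global solution. It conserves mass and inherits \eqref{smoothing}. Weak continuity and the bound $\|f(t)\|_2\le e^{t/2}\|f_0\|_2$ give continuity at $t=0$ in $L^2$, and then in $L^1$ by tightness. This proves (i) and (ii). Part (iii) follows from Lemma \ref{lem_app}(ii) and (iii), and from the strong continuity of $S(t)$ on $W^{m,1}$. \qed

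\subsubsection{Proof of Theorem \ref{thm2}}
We use a self-bound cluster that diffusion cannot break up before time $\delta^2$. Fix $0\le\psi\in C_c^\infty(\R)$ with $\int\psi=1$, and set
\[
f_0^\delta(x,\xi)=A\,\psi(\Lambda x)\,\psi(\xi/\delta),\qquad \Lambda=\delta^{-1/(2\alpha)}.
\]
The mass of $f_0^\delta$ is $\mathfrak M=A\delta/\Lambda$. With constants $c_1,c_2>0$ depending only on $\psi$ and $\alpha$,
\[
\mathscr K[f_0^\delta]=c_1\mathfrak M\delta^2,\qquad \mathscr P[\rho_{f_0^\delta}]=c_2\mathfrak M^2\Lambda^{1-2\alpha}=c_2A\,\mathfrak M\delta^2 .
\]
Choose $A$ so that $|\kappa|c_2A=c_1+2$. The data are then bounded in $L^1\cap L^\infty$. At $t=\delta^2$, \eqref{en1} gives $|\kappa|\mathscr P[\rho(t)]\ge\mathfrak M\delta^2$.

Since $|\hat\rho|\le\mathfrak M$, the frequencies $|k|\le c\Lambda$ contribute at most $Cc^{1-2\alpha}\mathfrak M\delta^2$ to $\mathscr P$. For a small fixed $c>0$, we conclude that
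\[
\int_{|k|\ge c\Lambda}|k|^{-2\alpha}|\hat\rho(\delta^2,k)|^2\,dk\ge c'\delta^3/\Lambda .
\]
Let $Q_\delta$ be the supremum in the theorem, with $M\ge1$. The left side is at most $CQ_\delta^2\Lambda(\delta^{2\gamma}\Lambda)^{-2M}$. Since $\gamma<\frac1{4\alpha}$, the number $\delta^{2\gamma}\Lambda$ is a negative power of $\delta$. Thus $Q_\delta\to\infty$ if $M$ is large enough. \qed

\subsection{Two dimensions}
Let $f$ be a regularized solution under the assumptions of Theorem \ref{thm3}. Thus $0<\sigma<\frac1{12}$, and
\[
\varpi:=\frac6{1-3\sigma}<8 .
\]
We write $\|\cdot\|_{q,p}$ for the norm of $L^q(0,T;L^p(\R^2))$. The bound on $\|f\|_\infty$ gives $\|\rho\|_2^2\le C\mathscr K$. The Hardy--Littlewood--Sobolev inequality then gives $\mathscr P\le C\|\rho\|_{2/(1+\alpha)}^2\le C\mathscr K^{1-\alpha}$. By \eqref{enid}, $\iint(|x|+|\xi|^2)f$ is therefore bounded on $[0,T]$ for either sign of $\kappa$. In particular,
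\begin{equation}\label{shell}
\|\rho_U\|_{\infty,1}\le CU^{-2},\qquad \|\rho_U\|_{\infty,\infty}\le CU^2 .
\end{equation}

The first lemma converts decay in velocity into a bound for the force.

\begin{lemma}\label{lem_A}
Let $1\le p,q\le\infty$, $\beta\ge0$ and $s>\varpi(\beta+\sigma)$. If $\|P_L\rho_U\|_{q,p}\le CL^\beta U^{-s}$ for all $L$ and $U$, then $\|E\|_{q,p}\le C$.
\end{lemma}
\begin{proof}
The quantity $\mathcal E=1+\|E\|_{q,p}$ is finite for fixed $n$. The function $f_U$ solves the linear equation generated by $S(t)$ with source $\nabla_\xi\cdot G+H$, where
\[
G=-(E\chi_U+2\nabla\chi_U)f,\qquad H=(\Delta\chi_U-\xi\cdot\nabla\chi_U+E\cdot\nabla\chi_U)f .
\]
Since $f$ is bounded in $L^1\cap L^\infty$, both $G(t)$ and $H(t)$ have norm at most $CU^2(1+\|E(t)\|_p)$ in $L^1_\xi L^p_x$. The initial datum contributes $O(L^{-1})$ to $P_L\rho_U$. Moreover,
\[
\int_0^Tt^{-1/2}\min\{1,(Lt^{3/2})^{-1}\}\,dt\le CL^{-1/3}.
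\]
Duhamel's formula and \eqref{semiL} thus give $\|P_L\rho_U\|_{q,p}\le CL^{-1/3}U^2\mathcal E$.

By assumption, there is $\theta\in(0,1)$ with
\[
\frac{\beta+\sigma}{\frac13-\sigma}<\frac\theta{1-\theta}<\frac s2 .
\]
We take the weighted geometric mean of the two bounds for $P_L\rho_U$ and use \eqref{bern}:
\[
\mathcal E\le C+C\mathcal E^\theta\sum_{L,U}L^{(1-\theta)(\beta+\sigma)-\theta(1/3-\sigma)}\,U^{2\theta-(1-\theta)s}.
\]
Both exponents are negative, so $\mathcal E\le C$.
\end{proof}

For the converse we use Serre's inequality \cite{Ser19} in the following form. If $\mathcal A$ is an integrable field of positive semidefinite symmetric $3\times3$ matrices on $\R^3$, and its row-wise divergence is a finite measure, then
\begin{equation}\label{serre}
\int_{\R^3}(\det\mathcal A)^{1/2}\le C\|\Div\mathcal A\|_{\mathcal M}^{3/2}.
\end{equation}
The integrable case follows from the compactly supported one by a cutoff; see \cite[Section 5]{Kat26}.

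\begin{lemma}\label{lem_B}
\begin{enumerate}[label=(\roman*)]
\item If $\|E\|_{3/2,3/2}\le C$, then $\|\rho_U\|_{5/2,5/2}\le C$ for all $U$.
\item If $\frac53\le p<\infty$ and $\|E\|_{5/3,p}\le C$, then for all $U$,
\[
\|\rho_U\|_{\infty,1}\le CU^{1-3p/2},\qquad \|\rho_U\|_{5/2,5/2}\le CU^{1-9p/10}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For an exponent $\lambda>0$ chosen below, put
\[
m_U=\|\rho_U\|_{\infty,1},\qquad j_U=\int_0^T\!\!\int|E|\rho_U\,dxdt,\qquad Q=1+\sup_UU^\lambda(m_U+j_U/U).
\]
The number $Q$ is finite for fixed $n$.

For $U\ge8$, test the equation with $1-\phi(4\xi/U)$. The friction has a favorable sign and the magnetic term vanishes, so
\[
m_U\le\iint_{|\xi|\ge U/4}f_0^n+C\sum_{U'\in\{U/4,U/2\}}\Big(\frac{j_{U'}}U+\frac{m_{U'}}{U^2}\Big).
\]
The last terms are $O(QU^{-\lambda-2})$ and can be absorbed for large $U$. For the remaining $U$ we use the mass bound. Hence
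\begin{equation}\label{Qj}
Q\le C+C\sup_UU^{\lambda-1}j_U .
\end{equation}

Next let $\mathbf v=(1,\xi/U)$, and define
\[
\mathcal A(t',x)=\mathbf 1_{(0,UT)}(t')\int\mathbf v\otimes\mathbf v\,f_U(t'/U,x,\xi)\,d\xi .
\]
The divergence of $\mathcal A$ in $(t',x)$ consists of two boundary terms, each of mass $O(m_U)$, and of the interior term
\[
\frac1U\int f\,\big[\Delta_\xi+(E+\Omega\xi-\xi)\cdot\nabla_\xi\big](\mathbf v\chi_U)\,d\xi .
\]
The integrand is bounded by $C(1+|E|/U)f$ and supported where $\chi_U$ is. This region is covered by the shell $U$ and its two neighbors. Therefore $\|\Div\mathcal A\|_{\mathcal M}\le CQU^{-\lambda}$.

Where $\rho_U>0$, let $\Sigma$ be the covariance matrix of the probability density $f_U(t,x,\cdot)/\rho_U$. Then $\det\mathcal A=U^{-4}\rho_U^3\det\Sigma$. By Chebyshev's inequality, half of the mass $\rho_U$ lies in an ellipse of area $4\pi(\det\Sigma)^{1/2}$. Since $f$ is bounded, $\det\Sigma\ge c\rho_U^2$. Now \eqref{serre} gives
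\begin{equation}\label{str}
\int_0^T\!\!\int\rho_U^{5/2}\,dxdt\le CU(QU^{-\lambda})^{3/2}.
\end{equation}

For (i), take $\lambda=\frac23$. By \eqref{shell} and \eqref{str}, $j_U\le C\|\rho_U\|_{3,3}\le CQ^{1/2}U^{1/3}$. Thus \eqref{Qj} gives $Q\le C$, and \eqref{str} is the assertion.

For (ii), take $\lambda=\frac{3p}2-1$ and $\theta=\frac5{3p}\in(0,1]$. By H\"older's inequality and \eqref{str},
\[
j_U\le C\|E\|_{5/3,p}\,m_U^{1-\theta}\|\rho_U\|_{5/2,5/2}^\theta\le CQ^{1-2\theta/5}U^{-\lambda+2\theta(\lambda+1)/5}=CQ^{1-2\theta/5}U^{1-\lambda}.
\]
Again $Q\le C$, and both estimates follow.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm3}}
Let $({\rm H}_p)$ be the statement that $\|E\|_{5/3,p}$ is bounded uniformly in $n$.

\medskip\noindent{\bf Step 1: $({\rm H}_2)$ holds.}
Since $\varpi\sigma<\frac23$, Lemma \ref{lem_A} applies with $\beta=0$ and $s=\frac23$. By \eqref{shell}, $\|\rho_U\|_{3/2,3/2}\le CU^{-2/3}$, so $\|E\|_{3/2,3/2}\le C$. Interpolating Lemma \ref{lem_B}(i) with the first bound in \eqref{shell}, we get $\|\rho_U\|_{5/3,5/3}\le CU^{-2/3}$. This gives $({\rm H}_{5/3})$. Lemma \ref{lem_B}(ii) then gives $\|\rho_U\|_{5/2,5/2}\le CU^{-1/2}$. The same interpolation yields $\|\rho_U\|_{2,2}\le CU^{-3/4}$, and hence $({\rm H}_2)$.

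\medskip\noindent{\bf Step 2: $({\rm H}_p)$ holds for arbitrarily large $p$.}
Assume $({\rm H}_p)$ with $p\ge2$. For $r\ge\frac52$, Lemma \ref{lem_B}(ii) and the second bound in \eqref{shell} give
\[
\|\rho_U\|_{r,r}\le CU^{2-(5/2+9p/4)/r}.
\]
Since $2+\varpi\sigma=2/(1-3\sigma)$, Lemma \ref{lem_A} yields $({\rm H}_r)$ whenever
\[
\frac52\le r<(1-3\sigma)\Big(\frac54+\frac{9p}8\Big).
\]
The upper bound is strictly larger than $\frac{15}{16}+\frac{27}{32}p$, which is at least $\max\{p,\frac{21}8\}$ for $2\le p\le6$. It therefore exceeds $p$ by a fixed positive amount on $[2,6]$. After finitely many steps we obtain $({\rm H}_p)$ for some $p>6$.

Now let $p>6$ and $r=2p-6$. Bernstein's inequality and Lemma \ref{lem_B}(ii) give
\[
\|P_L\rho_U\|_{5/2,r}\le CL^{4/5-2/r}U^{1-9p/10}.
\]
The function $\frac{9p}{10}+\frac8{p-3}$ is increasing for $p\ge6$ and equals $\frac{121}{15}$ at $p=6$. Hence
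\[
\frac{9p}{10}-1\ge8\Big(\frac45-\frac2r+\frac1{12}\Big)>\varpi\Big(\frac45-\frac2r+\sigma\Big),
\]
and Lemma \ref{lem_A} yields $({\rm H}_{2p-6})$. Each such step doubles $p-6$.

\medskip\noindent{\bf Step 3: regularity.}
Take $p\ge12$. Then $\|P_L\rho_U\|_{\infty,\infty}\le CL^2\|\rho_U\|_{\infty,1}\le CL^2U^{-17}$. Since $17>\varpi(2+\sigma)$, Lemma \ref{lem_A} shows that $E$ is bounded on $(0,T)\times\R^2$. By \eqref{duh}, \eqref{semi} and the singular Gr\"onwall lemma, $f$ is bounded in $L^\infty(0,T;L^1_\xi L^\infty_x)$.

For $r>0$, put $\mathcal N_r[\psi]=\sup_LL^r\|P_L\psi\|_{L^1_\xi L^\infty_x}$. By \eqref{bern}, $\|E\|_{B^r_{\infty,\infty}}\le C(1+\mathcal N_{r+\sigma}[f])$. The paraproduct decomposition in $x$ gives
\[
\mathcal N_r[Ef]\le C\big(\|E\|_\infty\mathcal N_r[f]+\|E\|_{B^r_{\infty,\infty}}\|f\|_{L^1_\xi L^\infty_x}\big)\le C(1+\mathcal N_{r+\sigma}[f]).
\]
From \eqref{duh} and \eqref{semiL} we obtain
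\[
\mathcal N_{r+\sigma}[f(t)]\le C+C\int_0^t(t-s)^{-(1+3\sigma)/2}\,\mathcal N_{r+\sigma}[f(s)]\,ds .
\]
The kernel is integrable, so $E$ is bounded in $L^\infty(0,T;W^{m,\infty})$ for every $m$. By Lemma \ref{lem_app}(i), $f^n$ is bounded in $L^\infty(0,T;W^{m,1})$ for every $m$. The sequence is tight by the moment bounds, and equicontinuous in time with values in distributions. A subsequence therefore converges in $C([0,T];W^{m,1})$, for all $m$ and $T$, to a classical solution. Uniqueness is Lemma \ref{lem_app}(iii). \qed

\subsection{Arbitrary dimension}
For $d\ge2$, the condition $\alpha>\alpha_d$ means that $\sigma<\frac2{d+4}$.

\begin{proposition}\label{prop_L1}
Let $d\ge2$ and $\sigma<\sigma'<\frac2{d+4}$. Under the assumptions of Theorem \ref{thm4}, the regularized solutions satisfy
\[
\|E\|_{L^1((0,T)\times\R^d)}\le C,\qquad \|P_L\rho\|_{L^1((0,T)\times\R^d)}\le CL^{-\sigma'}.
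\]
\end{proposition}
\begin{proof}
In this proof $\|\cdot\|$ is the $L^1$ norm in all variables, with $t\in(0,T)$. The quantity $\mathcal E=1+\|E\|$ is finite for fixed $n$. We write the equation as
\[
\pa_tf+\xi\cdot\nabla_xf=\nabla_\xi\cdot\mathcal J,\qquad \mathcal J=\nabla_\xi f+(\xi-\Omega\xi-E)f .
\]
By \eqref{apriori}, the Cauchy--Schwarz inequality and the bound on $\|f\|_\infty$,
\[
\sup_{t\le T}\|\rho_U(t)\|_1\le CU^{-2},\qquad \|\nabla_\xi f_U\|\le CU^{-1},\qquad \|\mathbf 1_{\{|\xi|\le2U\}}\mathcal J\|\le CU^d\mathcal E .
\]
For $t>h>0$, integration along free characteristics gives
\begin{align*}
\rho_U(t,x)&=\int f_U(t-h,x-h\xi,\xi)\,d\xi\\
&\quad+\int_0^h\!\!\int\big[\nabla_\xi\cdot(\chi_U\mathcal J)-\nabla\chi_U\cdot\mathcal J\big](t-s,x-s\xi,\xi)\,d\xi ds .
\end{align*}
We use the identity
\[
\int(\nabla_\xi\psi)(x-s\xi,\xi)\,d\xi=s\nabla_x\int\psi(x-s\xi,\xi)\,d\xi .
\]
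It bounds the $x$-gradient of the first term by $h^{-1}\|\nabla_\xi f_U\|$. In the second term, it replaces $\nabla_\xi$ by $s\nabla_x$. The times $t\le h$ contribute at most $ChU^{-2}$ to $\|P_L\rho_U\|$. For $L\ge2$ and $h=R/L$ with $R\ge1$, Bernstein's inequalities now give
\[
\|P_L\rho_U\|\le\frac C{LhU}+C(Lh^2+h)U^d\mathcal E\le\frac C{RU}+\frac{CR^2U^d\mathcal E}L .
\]
Suppose that $\lambda=L/\mathcal E>1$. For $U\le\lambda^{1/(d+4)}$ we choose $R=(\lambda U^{-d-1})^{1/3}\ge1$, and obtain the bound $C\lambda^{-1/3}U^{(d-2)/3}$. For larger $U$ we use the bound $CU^{-2}$. Summing over $U$,
\[
\|P_L\rho\|\le C\lambda^{-2/(d+4)}\log(2+\lambda).
\]
Thus $\|P_L\rho\|\le C\min\{1,(\mathcal E/L)^{\sigma'}\}$ for all $L$. By \eqref{bern},
\[
\mathcal E\le C+C\sum_LL^\sigma\min\{1,(\mathcal E/L)^{\sigma'}\}\le C\mathcal E^\sigma .
\]
Since $\sigma<1$, we conclude that $\mathcal E\le C$.
\end{proof}

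\subsubsection{Proof of Theorem \ref{thm4}}
Let $d\ge2$. By \eqref{apriori} and the bound on $\|f^n\|_\infty$, the functions $f^n(t)$, $t\le T$, form a weakly relatively compact set in $L^1$. The continuity equation makes $\rho^n$ equicontinuous in time with values in distributions. Along a subsequence, $\rho^n(t)\rightharpoonup\bar\rho(t)$ weakly in $L^1$ for every $t$.

For each fixed $L$, it follows that $\nabla K_L*\rho^n\to\nabla K_L*\bar\rho$ in $L^1((0,T)\times\R^d)$. By \eqref{bern} and Proposition \ref{prop_L1}, the frequencies $L>N$ contribute $O(N^{\sigma-\sigma'})$ to $E^n$ in this norm. Hence
\[
E^n\to E:=-\kappa\nabla(-\Delta)^{-\alpha}\bar\rho\qquad\text{strongly in }L^1((0,T)\times\R^d).
\]
The functions $t\mapsto\|E^n(t)\|_1$ are then equi-integrable, so $f^n$ is equicontinuous in time with values in distributions. Along a further subsequence, $f^n(t)\rightharpoonup f(t)$ weakly in $L^1$ and weakly-$*$ in $L^\infty$ for every $t$, and $\bar\rho=\rho_f$. Thus $E^nf^n\to Ef$ in distributions, and $f$ is a global solution. For $d=1$, we let $f$ be the limit constructed in the proof of Theorem \ref{thm1}.

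It remains to pass to the limit in \eqref{ent}. The data $f_0^n$ are uniformly bounded and converge to $f_0$ in $L^1((1+|x|+|\xi|^2)\,dxd\xi)$. Hence $\mathscr F[f_0^n]\to\mathscr F[f_0]$. Also $\mathscr P^n[\rho_{f_0^n}]\le\mathscr P[\rho_{f_0}]$.

Each term on the left side of \eqref{ent} is lower semicontinuous. For the interaction energy this is Fatou's lemma, since $\hat\rho^n(t)\to\hat\rho(t)$ pointwise. For the free energy we write
\[
\mathscr F[f]=\iint f\log\frac f{e^{-|\xi|^2/2-\langle x\rangle^{1/2}}}\,dxd\xi-\iint\langle x\rangle^{1/2}f\,dxd\xi .
\]
The first integral is weakly lower semicontinuous, and the second converges by \eqref{apriori}. For the dissipation we use
\[
\int_0^t\mathscr D[f]\,ds=\sup_{\psi\in C_c^\infty}\int_0^t\!\!\iint f\,\big(2\xi\cdot\psi-2\nabla_\xi\cdot\psi-|\psi|^2\big)\,dxd\xi ds .
\]
This proves \eqref{ent}. The moment bounds in \eqref{apriori} pass to the limit as well. Together with the $L^\infty$ bound, they control $f|\log f|$. \qed

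\appendix
\section{Propagation of regularity and uniqueness}\label{app}

\begin{lemma}\label{lem_app}
Let $d\le2$ and $\sigma<\frac23$, and put $\vartheta=\max\{\frac12,\frac{3\sigma}2\}<1$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $E^n$ is bounded in $L^\infty(t_1,T;W^{m,\infty})$ for every $m$. Then $f^n$ is bounded in $L^\infty(t_2,T;W^{m,1})$ for every $m$ and every $t_2>t_1$. One may take $t_2=t_1$ if $f^n(t_1)$ is bounded in $W^{m,1}$.
\item Let $d=1$, $m\ge4$ and $f_0\in W^{m,1}$. There is $T_m>0$, independent of $n$, such that
\[
\|f^n(t)-S(t)f_0^n\|_{W^{m,1}}\le Ct^{1-\vartheta},\qquad 0\le t\le T_m .
\]
\item For a given datum, \eqref{main} has at most one solution in $L^\infty(0,T;W^{4,1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{semi} and the commutation rules, for $i,j\in\{0,1\}$,
\[
\|S(t)\nabla_\xi^j\psi\|_{W^{m+i,1}}\le Ct^{-(3i+j)/2}\|\psi\|_{W^{m,1}}.
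\]
With $i=0$, \eqref{duh} and the singular Gr\"onwall lemma prove the last assertion. Let $\mathcal B^0=L^1$, and $\mathcal B^r=B^r_{1,\infty}(\R^{2d})$ for $r>0$. Interpolation gives
\[
\|S(t)\psi\|_{\mathcal B^{r+1/4}}\le Ct^{-3/8}\|\psi\|_{\mathcal B^r},\qquad \|S(t)\nabla_\xi\psi\|_{\mathcal B^{r+1/4}}\le Ct^{-7/8}\|\psi\|_{\mathcal B^r}.
\]
Multiplication by $E^n$ is bounded on $\mathcal B^r$. By \eqref{duh}, a bound in $\mathcal B^r$ on $[t',T]$, with $t'\ge t_1$, thus gives a bound in $\mathcal B^{r+1/4}$ on $[t'',T]$ for any $t''>t'$. We start from $r=0$ and iterate.

For (ii) and (iii), let $E[\varrho]$ be the force generated by a signed density $\varrho$, with or without the cutoff $L\le n$. We have $\|E[\varrho]\|_\infty\le C\|\varrho\|_{W^{d+1,1}}$. We claim that
\begin{equation}\label{bil}
\|S(t)(E[\varrho]\psi)\|_1\le Ct^{-3\sigma/2}\|\varrho\|_1\|\psi\|_{W^{d+1,1}}.
\end{equation}
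Indeed, $W^{d+1,1}\subset L^1_\xi W^{1,\infty}_x$, so the frequency $L$ contributes at most $CL^\sigma\|\varrho\|_1\|\psi\|_{W^{d+1,1}}$. For $L\ge2$ we can also write
\[
(\nabla K_L*\varrho)\psi=\nabla_x\big((K_L*\varrho)\psi\big)-(K_L*\varrho)\nabla_x\psi .
\]
By \eqref{semi}, this improves the bound by the factor $(Lt^{3/2})^{-1}$. Summing the smaller of the two bounds over $L$ proves \eqref{bil}.

(ii) A derivative of order at most $m$ of $E\pa_\xi f$ is a sum of terms $E[\pa_x^j\rho]\,\pa_\xi\pa^\beta f$ with $j+|\beta|\le m$. If $j\le m-2$, the first factor is bounded and independent of $\xi$, so we move $\pa_\xi$ onto the semigroup. If $j\ge m-1$, then $|\beta|\le1$ and we use \eqref{bil}. Hence
\[
\|f^n(t)-S(t)f_0^n\|_{W^{m,1}}\le C\int_0^t(t-s)^{-\vartheta}\|f^n(s)\|_{W^{m,1}}^2\,ds .
\]
A continuity argument gives the assertion.

(iii) Two such solutions $f_1,f_2$ have bounded forces and satisfy \eqref{duh}. Their difference $h=f_1-f_2$ solves the linear equation with zero datum and source
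\[
-\nabla_\xi\cdot(E[\rho_{f_1}]h)-E[\rho_h]\cdot\nabla_\xi f_2 .
\]
Since $\nabla_\xi f_2\in L^\infty(0,T;W^{d+1,1})$, the estimates \eqref{semi} and \eqref{bil} give
\[
\|h(t)\|_1\le C\int_0^t(t-s)^{-\vartheta}\|h(s)\|_1\,ds .
\]
Therefore $h=0$.
\end{proof}

\end{document}
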